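\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newproof{proof}{Proof}
\newproof{proofm}{Proof of Theorem~\ref{main}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Most graph states are not LOSR genuinely multipartite nonlocal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no $n$-qubit stabilizer state of distance at least
$\log_2 n+2$ is genuinely multipartite nonlocal in the network (LOSR) sense of
Coiteux-Roy, Wolfe and Renou. Hence the known theorem for caterpillar graph
states fails for almost all graphs. We also show that it first fails for the
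five-cycle, that it fails for every tree other than a caterpillar, and that
almost every pure state is exponentially close to a state lacking this form of
nonlocality.
\end{abstract}

\begin{keyword}
graph state \sep stabilizer state \sep genuine multipartite nonlocality \sep
inflation \sep caterpillar
\MSC[2020]{81P40 \sep 81P15 \sep 05C90}
\end{keyword}

\maketitle

\section{Introduction}

The \emph{graph state} $\ket G$ of a simple graph $G$ on $[n]=\{1,\dots,n\}$ is
the state of $n$ qubits fixed by each of the operators
\[ K_v=X_v\prod_{u\in N(v)}Z_u \qquad (v\in[n]). \]
Here $X$, $Y$, $Z$ are the Pauli matrices and $N(v)$ is the neighbourhood of
$v$. Suppose that $n$ parties each hold one qubit of a state and choose among
finitely many measurements, projective or not. The distribution of their
outcomes given their choices is a \emph{correlation} of the state. It is
\emph{nonsignalling}: the outcomes of any set of parties have a distribution
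that does not depend on the choices of the others.

Svetlichny~\cite{Sve} first asked when the nonlocality of a correlation
involves all $n$ parties. His criterion can be met by parties who share nothing
more than entangled pairs. Coiteux-Roy, Wolfe and Renou~\cite{CWR1,CWR2}
therefore proposed another, based on the inflation technique of Wolfe, Spekkens
and Fritz~\cite{WSF}. It is designed to exclude every explanation, in any causal
theory, by local operations and shared randomness (LOSR) applied to sources that
each reach fewer than $n$ parties.

For $2\le k<n$, the network $\mathcal N_{n,k}$ has $n$ parties and one
\emph{source} for each $k$-subset $\sigma$ of $[n]$, attached to the parties in
$\sigma$. A (nonfanout) \emph{inflation} has the same finite number of copies of
every party and every source. Whenever $j\in\sigma$, each copy of $j$ is
attached to exactly one copy of $\sigma$, and each copy of $\sigma$ to exactly
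one copy of $j$. A \emph{subnetwork} is a set of copies of parties together with
the copies of sources attached to them. An isomorphism of subnetworks must
preserve attachments and take each copy to a copy of the same party or source.
A nonsignalling correlation $P$ is \emph{$k$-LO theory-agnostic} if every
inflation carries a nonsignalling correlation $Q$ with the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item On a subnetwork isomorphic to a subnetwork of $\mathcal N_{n,k}$, the
marginal of $Q$ is the corresponding marginal of $P$.
\item The marginals of $Q$ on isomorphic subnetworks correspond under each
isomorphism between them.
\item Under $Q$, subnetworks with no copy of a source in common are independent.
\end{enumerate}
A mixture of such correlations is \emph{$k$-LOSR theory-agnostic}. We call a
state \emph{$k$-agnostic} if all of its correlations are $k$-LOSR
theory-agnostic. A state is \emph{LOSR genuinely multipartite nonlocal}, or
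\emph{LOSR-GMNL}, if it is not $(n-1)$-agnostic. For $k=n-1$ these are the
definitions of~\cite[Section~II]{CWR2}.

The two principal results on graph states are the following. The first is due to
Coiteux-Roy, Wolfe and Renou~\cite{CWR2}, and the second to Coiteux-Roy, Makuta,
Curran, Augusiak and Renou~\cite{CMCAR}. A \emph{caterpillar} is a tree whose
vertices of degree greater than one form a path.

\begin{theorem}\label{ghz}
For $n\ge3$, the GHZ state of $n$ qubits, which is equivalent to the graph state
of a star, is LOSR-GMNL.
\end{theorem}

\begin{theorem}\label{cat}
The graph state of every caterpillar with at least three vertices is LOSR-GMNL.
\end{theorem}

These results leave open whether every connected graph state is LOSR-GMNL. The
analogous statements for weaker notions are true. Makuta, Ligthart and
Augusiak~\cite{MLA} and Wang, Xu and G\"uhne~\cite{WXG} proved that no connected
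graph state on at least three qubits can be prepared by LOSR from bipartite
quantum sources. For the nonsignalling version~\cite{BBGP} of Svetlichny's
definition, Makuta, Baccari and Augusiak~\cite{MBA} recently gave inequalities
covering all connected graphs, noting that the LOSR construction
of~\cite{CMCAR} does not have this range. For that definition Li, Scholin and
Zhang~\cite{LSZ} have now extended Gisin's theorem in full: every pure state that
is entangled across all bipartitions is genuinely multipartite nonlocal.

We show that the answer for the LOSR definition is negative, and that the graph
states which are LOSR-GMNL are rare. The smallest counterexample is the
five-cycle, so the theorem of~\cite{LSZ} has no LOSR analogue even for qubits.
Among trees, Theorem~\ref{cat} is exactly best possible. Almost every graph
state is $k$-agnostic for all $k\ge0.98n$, although for no $k\le0.07n$. To our
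knowledge, the first of these bounds gives the first connected graph states
known not to be LOSR-GMNL, and the second is the first linear lower bound for
typical graph states. Our negative results hold for all measurements at once.
They verify (C1)--(C3) for every inflation, and they do not assert that any
quantum network prepares the states.

Section~2 develops a way of solving all inflations simultaneously and uses it to
prove the main result, which concerns stabilizer states of large distance.
Section~3 treats trees, random graphs and random pure states.

\section{Models and the main result}

Fix $k$ with $2\le k<n$. A \emph{site of type $j$} assigns a positive integer,
called a \emph{label}, to each source containing $j$. It represents a copy of
party $j$, with the labels recording the copies of the sources to which it is
attached. Two sites \emph{share a source} if they have the same label at some
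source. A \emph{context} is a finite set of sites in which no two distinct sites
of the same type share a source. A set of sites is \emph{simple} if it has at
most one site of each type.

A \emph{point} assigns a label to every source. By restriction it determines one
site of each type, and we identify the point with this set of $n$ sites. A
\emph{relabelling} applies, for each source, a permutation of the positive
integers to the labels at that source.

When $k=n-1$ we write $s_i$ for the source $[n]-i$. In this case two points have
the same site of type $i$ if and only if they agree at all sources other than
$s_i$. Thus distinct points have at most one site in common.

We place a qubit at each site. A \emph{model} for an $n$-qubit state $\rho$
assigns to each context $C$ a Hermitian operator $\rho_C$ of trace one on the
qubits of $C$, subject to the following conditions.
\begin{enumerate}[label=(M\arabic*)]
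\item $\rho_C$ is non-negative on product vectors, and its partial trace onto
any $C'\subseteq C$ is $\rho_{C'}$.
\item The assignment commutes with relabellings.
\item $\rho_p=\rho$ for every point $p$.
\item If no site of $C_1$ shares a source with a site of $C_2$, then
$\rho_{C_1\cup C_2}=\rho_{C_1}\otimes\rho_{C_2}$.
\end{enumerate}

\begin{lemma}\label{model}
A state that has a model is $k$-agnostic.
\end{lemma}
\begin{proof}
Fix the measurements. The copies of the parties in an inflation form a context
$C$. Let $Q$ be obtained from $\rho_C$ by the Born rule, with each site using
the measurements of its type. By (M1), $Q$ is a nonsignalling correlation whose
marginal on $C'\subseteq C$ is obtained from $\rho_{C'}$. The sites of a
subnetwork isomorphic to one of $\mathcal N_{n,k}$ lie in a point, so (M3) gives
(C1). An isomorphism of subnetworks induces a partial injection on the labels at
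each source, and these extend to a relabelling. Hence (M2) gives (C2). Finally
(M4) gives (C3). \qed
\end{proof}

A \emph{stabilizer group} is a group of signed tensor products of Pauli matrices
and identity matrices that does not contain $-I$. It is necessarily abelian. A
\emph{stabilizer state} $\psi$ is the pure state fixed by a stabilizer group of
order $2^n$ on $n$ qubits. Graph states are examples.

\begin{lemma}\label{groups}
Let $\psi$ be a stabilizer state. Suppose that each context $C$ is assigned a
stabilizer group $S(C)$ on its qubits, so that
\begin{enumerate}[label=(S\arabic*)]
\item if $C'\subseteq C$, then $S(C')$ consists of the elements of $S(C)$
supported in $C'$;
\item the assignment commutes with relabellings;
\item $S(p)$ is the group of $\psi$ for every point $p$; and
\item $S(C_1\cup C_2)=S(C_1)\times S(C_2)$ whenever no site of $C_1$ shares a
source with a site of $C_2$.
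\end{enumerate}
Then $\psi$ is $k$-agnostic.
\end{lemma}
\begin{proof}
The operator $\rho_C=2^{-|C|}\sum_{g\in S(C)}g$ is a normalized projection.
Since Pauli matrices are traceless, (S1)--(S4) give (M1)--(M4). \qed
\end{proof}

Identify $\{I,X,Y,Z\}$, modulo phases, with $V=\mathbb F_2^2$. The group of a
stabilizer state $\psi$ then gives a subspace $L$ of $V^n$, whose elements we
call \emph{words}. We write $g(y)$ for the element of the group corresponding to
the word $y$, so that $g(y)g(y')=g(y+y')$. The \emph{weight} of a word is the
size of its support. The \emph{distance} of $\psi$ is the least weight of a
non-zero word. We can now state the main result.

\begin{theorem}\label{main}
Let $\psi$ be a stabilizer state of $n$ qubits with distance $d$. Suppose that
$R$ is a positive integer such that $2R\le k<n$ and
\[ r\bigl(d-(n-k)\log_2 r\bigr)>n \quad\text{for every integer $r$ with }
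R<r\le 2R. \]
Then $\psi$ is $k$-agnostic.
\end{theorem}

The proof places the words of $L$ at every point and closes the resulting system
under those multiplications that can be carried out within one context. A
counting argument shows that everything obtained is a disjoint union of pieces,
each built from few points. This strategy is adapted from lower bounds on the
width and degree of refutations of parity equations, due to Ben-Sasson and
Wigderson~\cite{BW} and Grigoriev~\cite{Gri}.

An \emph{equation} is a finitely supported function from the sites to $V$. For a
word $y$ and a point $p$, let $y[p]$ be the equation taking the value $y_j$ at
the site of type $j$ in $p$, for each $j$, and vanishing elsewhere. For an
equation $e$, let $\pi(e)\in V^n$ have as its $j$th entry the sum of the values
of $e$ at the sites of type $j$. If $\supp e$ is simple and $\pi(e)\in L$, let
$W(e)$ be the operator $g(\pi(e))$ with each non-identity factor moved to the
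site of the same type in $\supp e$. For two such equations,
\begin{equation}\label{mult}
W(e)W(f)=W(f)W(e)=W(e+f)\quad\text{if $\supp e\cup\supp f$ is simple.}
\end{equation}
A family $\cF$ of non-zero equations is \emph{closed} if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item $\cF$ is invariant under relabellings and contains $y[p]$ for every
non-zero word $y$ and every point $p$.
\item If $e\in\cF$, then $\supp e$ is simple, $\pi(e)\in L$, and any two sites of
$\supp e$ share a source.
\item If the supports of $e,f\in\cF$ meet and their union is a context, then this
union is simple, and $e+f$ is a possibly empty sum of members of $\cF$ with
pairwise disjoint supports.
\end{enumerate}

\begin{lemma}\label{closed}
If there is a closed family for $\psi$, then $\psi$ is $k$-agnostic.
\end{lemma}
\begin{proof}
Let $S(C)$ be the set of products $W(e_1)\cdots W(e_m)$, where $m\ge0$ and the
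$e_i$ are members of $\cF$ with pairwise disjoint supports contained in $C$.

Consider any finite list of members of $\cF$ supported in $C$. By (F3)
and~\eqref{mult}, their operators commute. If the supports of two of them, $e$
and $f$, meet, replace these two by the members that (F3) provides for $e+f$.
By~\eqref{mult} this does not change the product of the operators, and it
strictly decreases the sum of the sizes of the supports. Repeating the step
shows that the product lies in $S(C)$. Thus $S(C)$ is a group.

The support of $W(e_1)\cdots W(e_m)$ is the union of the supports of the $e_i$.
Therefore $-I\notin S(C)$ and (S1) holds. Conditions (S2) and (S3) follow from
(F1) and (F2). In the situation of (S4), the last part of (F2) shows that each
member supported in $C_1\cup C_2$ is supported in $C_1$ or in $C_2$. Now
Lemma~\ref{groups} applies. \qed
\end{proof}

Two points are \emph{adjacent} if they are distinct and have a site in common.
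We use the term \emph{connected} with respect to this relation.

\begin{lemma}\label{near}
Let $M$ be a connected set of points, and let $x$ and $x'$ be sites lying in
points of $M$. Suppose that $|M|<k$, or that $|M|=k$ and the two sites have the
same type. Then $x$ and $x'$ share a source.
\end{lemma}
\begin{proof}
Take a path in $M$ from a point containing $x$ to a point containing $x'$. For
each of its at most $|M|-1$ steps, choose a site common to the two points. The
types of these sites, together with those of $x$ and $x'$, number at most $k$,
so some source contains them all. Its label is constant along the path. \qed
\end{proof}

The next lemma is an instance of the entropy method of Shearer~\cite{CGFS}.

\begin{lemma}\label{entropy}
Let $M$ be a set of $r$ points. There are at most $(n-k)r\log_2r$ pairs $(p,j)$
such that $p\in M$ and the site of type $j$ in $p$ lies in another point of $M$.
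\end{lemma}
\begin{proof}
Choose $p$ uniformly from $M$. Let $p_\sigma$ be its label at $\sigma$ and let
$x_j$ be its site of type $j$. Order the sources arbitrarily. By the chain rule,
and because conditioning does not increase entropy,
\[ H(p\mid x_j)\le\sum_{\sigma\not\ni j}H(p_\sigma\mid p_\tau:\tau<\sigma). \]
Each source omits exactly $n-k$ parties, so
$\sum_jH(p\mid x_j)\le(n-k)H(p)=(n-k)\log_2r$. On the other hand,
$H(p\mid x_j)$ is the expected base-two logarithm of the number of points of $M$
containing $x_j$. So each of the pairs being counted contributes at least $1/r$
to the sum. \qed
\end{proof}

These lemmas combine as follows.

\begin{proofm}
Let $\cF$ consist of the non-zero equations $\sum_{p\in M}\alpha_p[p]$ whose
support is a context, where $M$ is a connected set of at most $R$ points and the
$\alpha_p$ are non-zero words. Clearly (F1) holds. Since $R<k$,
Lemma~\ref{near} shows that any two sites in the support of a member share a
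source. The support is a context, so it is simple, and (F2) follows.

Let $e=\sum_{p\in M}\alpha_p[p]$ and $f=\sum_{p\in M'}\beta_p[p]$ be as in (F3).
Their supports meet, so $M\cup M'$ is connected. It has at most $2R\le k$
points. By Lemma~\ref{near}, two sites of the same type in $\supp e\cup\supp f$
share a source, and hence are equal. Thus this union is simple.

Put $\gamma_p=\alpha_p+\beta_p$, where undefined terms are zero. Let
$M_1,\dots,M_m$ be the connected components of $\{p:\gamma_p\neq0\}$, and let
$h_i=\sum_{p\in M_i}\gamma_p[p]$. Points in different components have no site in
common. So the $h_i$ have disjoint supports, and their sum is $e+f$. In
particular, each $h_i$ has simple support, of size at most $n$.

Let $r=|M_i|$. There are at least $rd$ pairs $(p,j)$ with $p\in M_i$ and
$(\gamma_p)_j\ne0$. Those whose site lies in no other point of $M_i$ give
distinct sites of $\supp h_i$. By Lemma~\ref{entropy},
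\[ n\ge|\supp h_i|\ge r\bigl(d-(n-k)\log_2r\bigr). \]
As $r\le2R$, the hypothesis forces $r\le R$. Hence every non-zero $h_i$ belongs
to $\cF$. This proves (F3), and Lemma~\ref{closed} completes the proof. \qed
\end{proofm}

\begin{corollary}\label{logn}
A stabilizer state of $n\ge3$ qubits with distance at least $\log_2n+2$ is not
LOSR-GMNL.
\end{corollary}
\begin{proof}
Take $k=n-1$ and $R=\lfloor(n-1)/2\rfloor$. If $R<r\le2R$, then $r\ge n/2$ and
$d-\log_2r>2$. \qed
\end{proof}

With $k=5$ and $R=2$, Theorem~\ref{main} also covers the six-qubit hexacode
state, which has distance four~\cite{CRSS}. A direct construction gives a
smaller example.

\begin{proposition}\label{five}
The graph state of the five-cycle is not LOSR-GMNL.
\end{proposition}
\begin{proof}
Here $n=5$ and $k=4$. Each $K_v$ has weight three, a product of two of them has
weight four, and a product of more has weight at least three. So the distance is
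three. Two distinct non-zero words cannot have the same support of size three:
they would differ in all three positions, and their operators would
anticommute. If the supports of two words meet exactly in $i$, then both words
have weight three and, as their operators commute, they agree at $i$.

Let $\cF$ consist of the \emph{primary} equations $y[p]$ with $y\neq0$ and the
\emph{secondary} equations $y[p]+y'[q]$. In the latter, $p$ and $q$ differ
exactly at one source $s_i$, and the supports of $y$ and $y'$ meet exactly in
$i$. A secondary equation has one site of each type other than $i$, two of them
in $p$ and two in $q$. The two pairs have different labels at $s_i$, and there
is no other disagreement among the four sites. Any two types lie in three common
sources, so (F1) and (F2) hold.

Let $e$ and $f$ be as in (F3). Any two of the points used to define them differ
at no more than three sources. Distinct sites of the same type in a context
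differ at four sources. So the union of the supports is simple, and every type
occurring in both supports gives a common site. There are three cases.

Suppose that $e=y[p]$ and $f=y'[q]$. If $p=q$, then $e+f$ is primary or zero.
Otherwise $p$ and $q$ have exactly one common site. Then the supports of $y$ and
$y'$ meet only in its type, and $e+f$ is secondary.

Suppose that $e=y[p]+y'[q]$ is secondary and $f=y''[u]$. The supports have at
least two common sites. The point $u$ cannot contain sites from both pairs of
$e$, so we may assume that the common sites are the two in $p$. Then $u=p$ and
$\supp y''\subseteq\supp y$. Hence $y''=y$ and $e+f=y'[q]$.

Finally, suppose that both equations are secondary. They have at least three
common sites, and these determine the source $s_i$. So both supports omit the
same type and are therefore equal. The support determines the two points and the
two words, so $e=f$.

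Thus $\cF$ is closed, and Lemma~\ref{closed} applies. \qed
\end{proof}

Every connected graph state on three or four qubits is equivalent under local
unitaries to that of a path or a star~\cite{HEB}. By Theorem~\ref{cat}, five is
therefore the least number $n\ge3$ of qubits for which such an example exists.

\section{Applications to trees and random states}

A tree has distance two, so Theorem~\ref{main} does not apply to it. However,
Lemma~\ref{groups} still does, and it gives a complete classification.

\begin{theorem}\label{trees}
The graph state of a tree with at least three vertices is LOSR-GMNL if and only
if the tree is a caterpillar.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{cat}. Let $G$ be a tree that is not a caterpillar,
and take $k=n-1$. Some vertex $c$ has three neighbours $b_1,b_2,b_3$ such that
each $b_t$ has a neighbour $i_t\ne c$. Let $A$ and $B$ be the colour classes of
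$G$, and write $N[v]=N(v)\cup\{v\}$.

Given a non-empty set $J\subseteq[n]$ and a label at $s_i$ for each $i\in J$,
consider the sites that have type outside $J$ and carry all these labels. We
call this set a \emph{flat} with \emph{index} $J$. It \emph{avoids} $U$ if
$J\cap U=\emptyset$. Any two sites of a flat share a source, so a flat meets
each context in a simple set.

A finite set $e$ of sites is an \emph{$A$-set} if, for every $w\in B$ and every
flat $\Phi$ avoiding $N[w]$, an even number of sites of $e\cap\Phi$ have type in
$N[w]$. Let $P_A(e)$ act as $X$ on the sites of $e$ with type in $A$, and as $Z$
on the other sites of $e$. Define $B$-sets $f$ and operators $P_B(f)$ by
exchanging $A$ and $B$. Both kinds of set are closed under symmetric difference.
Put
\[ S(C)=\{P_A(e)P_B(f): e\subseteq C\text{ is an $A$-set and }
f\subseteq C\text{ is a $B$-set}\}. \]
We claim that $|e\cap f|$ is even for all such $e$ and $f$.

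Assume the claim. Then $P_A(e)$ and $P_B(f)$ commute, and their product has
support $e\cup f$. So $S(C)$ is a stabilizer group satisfying (S1) and (S2). No
set $N[w]$ is the whole of $[n]$. Hence a subset $e$ of a point, viewed as a set
of types, is an $A$-set exactly when $|e\cap N[w]|$ is even for all $w\in B$.
This says that $P_A(e)=\prod_{u\in e\cap A}K_u$. The same holds for $B$, giving
(S3). In the situation of (S4), each flat meets at most one of $C_1$ and $C_2$,
and (S4) follows. By Lemma~\ref{groups}, it remains to prove the claim.

For $v\in A$, let $E_v$ and $F_v$ be the sets of sites of type $v$ in $e$ and in
$f$, respectively. For $v\in B$, exchange the roles of $e$ and $f$. Write
$x_v(\Phi)=|E_v\cap\Phi|\in\{0,1\}$. All congruences below are modulo two. For
every $v$ and every flat $\Phi$ avoiding $N[v]$, the definitions give
\begin{equation}\label{check}
|F_v\cap\Phi|\equiv\sum_{u\in N(v)}x_u(\Phi).
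\end{equation}
Multiplying the left side by $x_v(\Phi)$ gives $|E_v\cap F_v\cap\Phi|$. Let
$o(U,\Phi)$ count the sites of $e\cap f\cap\Phi$ with type in $U$. Suppose that
$uw$ is an edge and $U$ is the vertex set of the component of $G-uw$ containing
$u$. When we multiply \eqref{check} by $x_v(\Phi)$ and sum over $v\in U$, the
edges within $U$ occur twice. Thus
\begin{equation}\label{flux}
o(U,\Phi)\equiv x_u(\Phi)x_w(\Phi)
\quad\text{whenever $\Phi$ avoids $U\cup\{w\}$.}
\end{equation}

Let $D=\{i_1,i_2,i_3\}$. For $b\in N(c)$, let $T_b$ be the vertex set of the
component of $G-c$ containing $b$. For sites $\ell$ and $m$ with types in
$N[c]$, let $D(\ell,m)$ be the set of $i\in D$ for which they have the same
label at $s_i$.

Take $\ell\in E_c$ and $m\in E_b$, where $b\in N(c)$. Suppose that $i$ and $i'$
are distinct elements of $D-T_b$ and that $i\in D(\ell,m)$. Let $\Phi$ be the
flat with index $\{i\}$ containing $\ell$ and $m$. By~\eqref{flux},
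$o(T_b,\Phi)$ is odd. Splitting according to the label at $s_{i'}$, we find a
flat $\Phi'\subseteq\Phi$ with index $\{i,i'\}$ for which $o(T_b,\Phi')$ is odd.
By~\eqref{flux} again, $\Phi'$ contains sites of $E_c$ and $E_b$, and these must
be $\ell$ and $m$. So $i'\in D(\ell,m)$. We conclude that $D(\ell,m)$ is
$\emptyset$ or $D$, unless $b=b_t$ for some $t$ and $D(\ell,m)$ is $\{i_t\}$ or
$D-i_t$.

Suppose that this exception occurs, and put $J_0=D(\ell,m)$. For each $J$ with
$J_0\subseteq J\subseteq D$, apply~\eqref{check} with $v=c$ to the flat with
index $J$ containing $\ell$. Adding these congruences shows that an even number
of sites $m'$ in $F_c\cup\bigcup_{b'\in N(c)}E_{b'}$ satisfy $D(\ell,m')=J_0$.
Such a site shares a source with both $\ell$ and $m$. It cannot have type $c$,
since it would then equal $\ell$, and $D(\ell,\ell)=D$. By the previous
paragraph its type is $b_t$, because $J_0$ determines $t$. So $m'=m$, and the
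number of such sites is one. This is a contradiction.

Hence $D(\ell,m)$ is always $\emptyset$ or $D$. Let $\mu$ be the number of pairs
$(\ell,m)\in E_c\times E_{b_1}$ with $D(\ell,m)=D$. Summing~\eqref{flux} with
$U=T_{b_1}$ over the flats with index $\{i_2\}$ shows that the number of sites of
$e\cap f$ with type in $T_{b_1}$ is congruent to $\mu$. Summing it with
$U=[n]-T_{b_1}$ over the flats with index $\{i_1\}$ shows the same for the
remaining sites of $e\cap f$. So $|e\cap f|$ is even. \qed
\end{proof}

We turn to typical graphs. The first part of the next theorem follows from
Theorem~\ref{main} by a standard count of Gilbert--Varshamov type. The second
follows the pattern of~\cite{CWR2,CMCAR}, in which sources are rewired one at a
time until the monogamy of the CHSH inequality is contradicted. We write $h$ for
the binary entropy function. We shall use the fact that, for $\delta\le1/2$,
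\begin{equation}\label{count}
\sum_{j\le\delta n}\binom nj3^j\le2^{(h(\delta)+\delta\log_23)n}.
\end{equation}
The coefficient of $n$ in the exponent is less than $0.97$, $0.48$ and $0.37$
for $\delta=0.18$, $0.07$ and $0.05$, respectively.

\begin{theorem}\label{random}
Let $G$ be a uniformly random graph on $[n]$. With probability tending to one as
$n\to\infty$,
\begin{enumerate}[label=(\roman*)]
\item $\ket G$ is $k$-agnostic whenever $0.98n\le k<n$, and so is not
LOSR-GMNL; and
\item $\ket G$ is not $k$-agnostic whenever $2\le k\le0.07n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The words are the pairs $(x,\Gamma x)$ with $x\in\mathbb F_2^n$, where $\Gamma$
is the adjacency matrix. For $x\ne0$, the vector $\Gamma x$ is uniformly
distributed on $x^\perp$. So a given non-zero element of $V^n$ is a word with
probability at most $2^{1-n}$. By~\eqref{count}, the distance exceeds $0.18n$
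with probability tending to one. Since $13(0.18-0.02\log_224)>1$,
Theorem~\ref{main} with $R=12$ gives (i).

For (ii), fix a vertex $a$ and let $A=[n]-N[a]$. With probability tending to
one, $a$ has a neighbour $b$ and $|A|\ge0.49n$. Condition on $A$. Given a
non-empty set $U\subseteq[n]-a$ and a set $T\subseteq A-U$, the probability that
$T$ is exactly the set of vertices of $A-U$ with an odd number of neighbours in
$U$ is $2^{-|A-U|}\le2^{|U|-|A|}$. By~\eqref{count}, the sum of these
probabilities over all pairs with $|U\cup T|\le0.07n$ is at most
$2^{0.48n-|A|}$. So we may assume that no such pair occurs.

Let $2\le k\le0.07n$ and let $\sigma$ be a source containing $a$. By our
assumption, the submatrix of $\Gamma$ with rows $\sigma-a$ and columns
$A-\sigma$ has independent rows. Hence there is a set $B\subseteq A-\sigma$ such
that a vertex of $\sigma-a$ has an odd number of neighbours in $B$ exactly when
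it lies in $N(a)$. Put $g_\sigma=\prod_{v\in B}K_v$. This operator acts
trivially on $a$, and as $I$ or $Z$ on each vertex of $N(a)$. The product
$K_ag_\sigma$ acts trivially on $\sigma-a$.

Let every party have the measurements $X$, $Y$ and $Z$, and let $b$ also have
$(Z\pm X)/\sqrt2$. Suppose that the resulting correlation is $k$-LOSR
theory-agnostic. Averaging over the mixture gives, for every inflation, a
nonsignalling correlation satisfying (C1) and (C2).

List the sources containing $a$ as $\sigma_1,\dots,\sigma_m$. For $0\le t\le m$,
take two copies of the network and let the two copies of $a$ exchange their
copies of $\sigma_1,\dots,\sigma_t$. Let $D_t$ and $D'_t$ be the sets of first
and second copies of the other parties. Let $a_t$ be the copy of $a$ attached to
the second copies of $\sigma_1,\dots,\sigma_t$ and to the first copies of its
other sources. We work in the disjoint union of these $m+1$ inflations.

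Say that a signed Pauli operator \emph{holds at $t$} if, when its non-identity
factors are measured on $D_t\cup\{a_t\}$, the product of the outcomes equals its
sign with probability one. By (C1), $K_a$ holds at $0$ and every $g_\sigma$
holds at every $t$. One choice of measurements serves for $K_a$, $g_\sigma$ and
$K_ag_\sigma$. So $K_a$ holds at $t$ if and only if $K_ag_\sigma$ does. Now let
$t<m$ and $\sigma=\sigma_{t+1}$. After deleting the copies of the parties in
$\sigma-a$, the subnetworks on $D_t\cup\{a_t\}$ and $D_{t+1}\cup\{a_{t+1}\}$ are
isomorphic. By (C2), if $K_ag_\sigma$ holds at $t$, then it holds at $t+1$. By
induction, $K_a$ holds at $m$. Thus, when $D_m$ measures $Z$ throughout, its
outcomes determine the outcome of $X$ at $a_m$.

However, $D'_m\cup\{a_m\}$ is a copy of the original network. Let the parties in
$D'_m$ other than $b$ measure $Z$, and condition on all their outcomes being
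$+1$. By (C1), the remaining two parties have the correlation of the graph state
of an edge. This attains the CHSH value $2\sqrt2$, with $a_m$ measuring $X$ and
$Z$. If we also condition on the outcomes of $D_m$, then we obtain a
nonsignalling correlation of the two parties in which the outcome of $X$ at
$a_m$ is constant. Such a correlation has CHSH value at most $2$. Averaging over
the outcomes of $D_m$ gives a contradiction. \qed
\end{proof}

Lemma~\ref{model} also applies to states that are not stabilizer states. For a
state $\rho$ and a set $S\subseteq[n]$, let $\hat\rho_S=\sum\tr(\rho P)P$, where
$P$ runs over the unsigned Pauli operators with support exactly $S$. The
marginal of $\rho$ on $T\subseteq[n]$ is then
$\rho^T=2^{-|T|}\sum_{S\subseteq T}\hat\rho_S$.

\begin{lemma}\label{flat}
There is a constant $\eta\in(0,1)$ for which the following holds. Let
$n\ge4200$ and $r=\lfloor n/20\rfloor$. Suppose that $\rho$ is a state of $n$
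qubits such that
\begin{enumerate}[label=(\roman*)]
\item $\hat\rho_S=0$ whenever $1\le|S|\le r$; and
\item $\bigl|2^{|T|}\bra\varphi\rho^T\ket\varphi-1\bigr|\le\eta$ whenever
$|T|\le n-r$ and $\varphi$ is a unit product vector.
\end{enumerate}
Then $\rho$ is not LOSR-GMNL.
\end{lemma}
\begin{proof}
Take $k=n-1$. A \emph{packing} in a context $C$ is a collection of pairwise
disjoint subsets of $C$, each having more than $r$ sites and lying in a point,
with no two lying in the same point. Each such subset $S$ determines its point,
and we let $\hat\rho_S$ act on its sites according to their types. Define
\[ \rho_C=2^{-|C|}\sum_{\mathcal P}\ \prod_{S\in\mathcal P}\hat\rho_S, \]
where $\mathcal P$ runs over all packings in $C$, including the empty one.
Tracing out a site annihilates precisely the terms whose packing uses that site.
This gives the trace conditions in the definition of a model. Condition (M2) is
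clear, and (M3) follows from (i). Any two sites of a point share a source, which
gives (M4). It remains to prove non-negativity.

Fix a unit product vector on $C$, and let $w(S)$ be the expectation of
$\hat\rho_S$ in it. Write $T_p=p\cap C$ and call $p$ \emph{heavy} if $|T_p|>r$.
Two distinct heavy points are \emph{neighbours} if they have a common site in
$C$. A heavy point and its neighbours differ pairwise at no more than two
sources, so their sites in $C$ form a simple set. Since distinct points have at
most one common site, there are two consequences. First, if $p$ has a neighbour,
then $|T_p|\le n-r$. Second, $p$ has at most $20$ neighbours, because
$21(r+1)-\binom{21}2>n$.

A heavy point $p$ without neighbours contributes to the expectation of
$2^{|C|}\rho_C$ the factor $\sum_{S\subseteq T_p}w(S)$. This is non-negative,
as $\rho$ is a state. For any other heavy point $p$, let $B_p$ be the set of
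sites of $T_p$ lying in a neighbour, so that $|B_p|\le20$. For $J\subseteq B_p$,
let $u(p,J)$ be the sum of $w(S)$ over the non-empty sets $S\subseteq T_p$ with
$S\cap B_p=J$. Applying (ii) to $(T_p-B_p)\cup J$ gives
$|\sum_{J'\subseteq J}u(p,J')|\le\eta$. By M\"obius inversion,
$|u(p,J)|\le2^{20}\eta$.

Form a graph on the pairs $(p,J)$, joining distinct pairs $(p,J)$ and $(p',J')$
if $p=p'$ or $J\cap J'\ne\emptyset$. Its degrees are at most
$\Delta=21\cdot2^{20}$. For a set $U$ of vertices, let $Z(U)$ be the sum, over
the independent subsets of $U$, of the product of their weights $u$. The
remaining factor in the expectation is $Z$ of the whole vertex set. Choose
$\eta$ so that $2^{20}\eta\le1/(3\Delta+3)$. The standard induction for
independence polynomials (see~\cite{SS}) now shows that
$Z(U)\ge\frac\Delta{\Delta+1}Z(U-v)>0$ for all $v\in U$. Indeed,
\[ Z(U)=Z(U-v)+u(v)Z(U-N[v]), \]
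and by the inductive hypothesis
$0<Z(U-N[v])\le(1+1/\Delta)^\Delta Z(U-v)\le3Z(U-v)$. Hence the $\rho_C$ form a
model. \qed
\end{proof}

We need a standard concentration estimate (see~\cite{HLW}). There is a constant
$c>0$ such that, if $\psi$ is a Haar-random unit vector in $\mathbb C^N$, $\Pi$
is a projection of rank $m$ and $0<\delta<1$, then
\begin{equation}\label{conc}
\Pr\Bigl(\Bigl|\tfrac Nm\bra\psi\Pi\ket\psi-1\Bigr|>\delta\Bigr)
\le2\exp(-cm\delta^2).
\end{equation}

\begin{theorem}\label{haar}
With probability tending to one as $n\to\infty$, a Haar-random pure state of $n$
qubits is within trace distance $2^{-n/8}$ of a state that is not LOSR-GMNL.
\end{theorem}
\begin{proof}
Let $\psi$ denote the density operator of the random state. Take $r$ and $\eta$
as in Lemma~\ref{flat}, and put $\varepsilon=2^{-n/8}$. The following two events
have probability tending to one.

First, $|\tr(\psi P)|\le n2^{-n/2}$ for every non-identity Pauli operator $P$.
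This follows from~\eqref{conc} with $\Pi=(I+P)/2$. By~\eqref{count}, for large
$n$ we then have
\begin{equation}\label{low}
\sum_{1\le|S|\le r}\|\hat\psi_S\|\le n2^{-n/2}2^{0.37n}\le\varepsilon.
\end{equation}

Second, $\psi$ satisfies condition (ii) of Lemma~\ref{flat} with $\eta/2$ in
place of $\eta$. To see this, approximate each factor of $\varphi$ to within
$8^{-n}$ by a vector from a fixed net. This changes
$2^{|T|}\bra\varphi\psi^T\ket\varphi$ by at most $2n4^{-n}$, and leaves
$2^{O(n^2)}$ pairs $(T,\varphi)$ to consider. For each of them
apply~\eqref{conc} with $\delta=\eta/4$ to the projection
$\ket\varphi\bra\varphi\otimes I$, which has rank at least $2^r$.

When both events occur, put $\Lambda=\sum_{1\le|S|\le r}\hat\psi_S$. By
\eqref{low}, $\tau=2^{-n}(I-\Lambda/\varepsilon)$ is a state. Hence so is
$\rho=(\psi+\varepsilon\tau)/(1+\varepsilon)$, and it is within trace distance
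$\varepsilon$ of $\psi$. For non-empty $S$, the operator $\hat\rho_S$ is zero if
$|S|\le r$ and is $\hat\psi_S/(1+\varepsilon)$ otherwise. So $\rho$ satisfies
condition (i) of Lemma~\ref{flat}. By~\eqref{low} it satisfies the bound in (ii)
with $\eta/2+\varepsilon$, which is at most $\eta$ for large $n$. \qed
\end{proof}

Consequently a Bell test with score in $[0,1]$ can separate a typical pure state
from the $(n-1)$-LOSR theory-agnostic correlations by at most $2^{-n/8}$. We do
not know whether the approximation in Theorem~\ref{haar} can be removed.

Nor do we obtain a classification of all graph states. Our results do not decide
the cycles of length at least six or the large square lattices. They are
consistent with the possibility that a connected graph state on at least three
qubits is LOSR-GMNL only if it is equivalent under local unitaries to the graph
state of a caterpillar.

\end{document}
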